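# The mirror of a hyperholomorphic brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco and Jardim proved that, over the smooth Hitchin fibres, the Fourier–Mukai transform of a Nahm brane is supported on a Lagrangian multisection. We prove a theorem of this kind for arbitrary hyperholomorphic bundles on hyperkähler submanifolds, and for every reductive structure group. The support cycle of the transform is always coisotropic. Where the transform is a vector bundle on a half-dimensional submanifold, it is a flat bundle twisted by half-forms. For Nahm branes we also construct the mirror over the entire Hitchin base, with no hypothesis on the defining Higgs bundle, and we identify its flat unitary structure when the spectral curve is smooth.

## 1. Introduction

### 1.1. Previous results

Kapustin and Witten [KW] predict that the Fourier–Mukai transform along the Hitchin fibration takes (BBB)-branes to (BAA)-branes. A (BBB)-brane is a hyperholomorphic bundle on a hyperkähler submanifold. The basic (BAA)-branes are flat bundles on complex Lagrangians, although coisotropic supports also occur.

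Franco and Jardim [FJ] attach to a stable Higgs bundle $\mathcal E$ of rank $n$ and degree $0$ a twisted hyperholomorphic bundle on the rank $m$ moduli space, called its *Nahm brane*. Their main result [FJ, Theorems 5.5 and 5.7] assumes that $n\ne m$ and that $\mathcal E$ has reduced spectral curve. It computes the transform over the smooth Hitchin fibres and shows that its support is a Lagrangian multisection. They do not construct a flat bundle, and they describe the result as partial data of a (BAA)-brane.

Other explicit families of branes have since been studied, for example in [HH, Fa, HLM], and the Dirac–Higgs construction has been extended in [FH]. Sisak [Si] studies T-duality of branes for the semi-flat metric. I know of no theorem that covers arbitrary hyperholomorphic bundles for the actual Hitchin metric. The Lagrangian property is recorded as an expectation in [MSY, §0.5.3].

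For singular fibres, Arinkin [A2] extended the Fourier–Mukai equivalence to integral spectral curves. His kernel was extended further in [Li, Fa], and Toda [T2] proved a Dolbeault Langlands equivalence that also covers reduced curves with type $A$ singularities.

### 1.2. Arbitrary branes

Let $(M,I,J,K)$ be a hyperkähler manifold, not necessarily complete, of complex dimension $2d$. "Holomorphic" refers to $I$, and $\sigma=\omega_J+i\omega_K$. Let $h:M\to B$ be a proper holomorphic submersion onto a connected manifold, with connected Lagrangian fibres $M_b$ and a holomorphic section $s$. Put $Y=\operatorname{Pic}^0(M/B)$, and let $\mathcal P$ be the Poincaré bundle on $M\times_BY$, trivialised along $s$. The manifold $Y$ has a natural holomorphic symplectic form, described in §4.

A *(BBB)-brane* is a closed hyperkähler submanifold $N\subset M$ together with a bundle $V$ on $N$ carrying a connection whose curvature has type $(1,1)$ for $I$, $J$ and $K$. Regarding $V$ as a coherent sheaf on $M$, put
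$$\widehat V=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*V\otimes\mathcal P).$$
The *multiplicity* of an irreducible component $Z$ of $\operatorname{supp}\widehat V$ is $\sum_k(-1)^k\operatorname{length}_Z\mathcal H^k(\widehat V)$.

For the flat connection we use one further condition.

> **(S)** $B$ is open in $\mathbb C^d$, and $M$ has a holomorphic isometric involution $\iota$ with $h\iota=h$, $\iota s=s$ and $\iota^*\sigma=-\sigma$.

All these hypotheses hold for the neutral component of the Hitchin system of a connected reductive group, away from the discriminant. There $s$ is the Hitchin section, and $\iota$ combines the Chevalley involution with a change of sign of the Higgs field [Hi]. For $GL_m$ it is $(E,\varphi)\mapsto(E^*,\varphi^t)$. The space $Y$ is the neutral component for the Langlands dual group [DP].

**Theorem A.** *Let $(N,V)$ be any (BBB)-brane.*

**(a)** *Every component of $\operatorname{supp}\widehat V$ with nonzero multiplicity is coisotropic. In particular, if $\widehat V$ is a shifted sheaf, its whole support is coisotropic.*

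**(b)** *Suppose $N=M$. Then every component of $\operatorname{supp}\widehat V$ has dimension at least $d$, and every component of dimension $d$ is Lagrangian.*

*Suppose also that, for one $b$, the bundle $V|_{M_b}$ is an iterated extension of line bundles in $\operatorname{Pic}^0(M_b)$. Then, outside a proper analytic subset of $B$, the complex $\widehat V[d]$ is a Cohen–Macaulay sheaf, finite and flat of degree $\operatorname{rk}V$ over $B$, supported on a Lagrangian multisection.*

**(c)** *Assume (S). Suppose that, on an open set $U\subset Y$, the complex $\widehat V$ is a shift of a vector bundle $W$ of positive rank on a closed $d$-dimensional submanifold $Z\subset U$. Then $Z$ is Lagrangian, and $W\otimes K_Z^{-1/2}$ has a canonical flat holomorphic connection.*

*This hypothesis holds over a dense open subset of $B$ whenever $N=M$ and $V$ is a direct sum of line bundles in $\operatorname{Pic}^0$ on the general fibre.*

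If $K_Z$ has no square root, (c) is understood for local square roots, compatibly with their isomorphisms. The fibrewise hypothesis in (b) is necessary for the support to be a multisection [Mu]. Parts (a) and (b) are local on $B$. They therefore need no global section, and they also apply to branes twisted by a flat gerbe that is trivial on the fibres.

### 1.3. Nahm branes

Let $X$ be a smooth projective curve of genus $g\ge2$, and fix $K_X^{1/2}$. Let $p:T^*X\to X$ be the projection and $\eta$ the tautological section of $p^*K_X$. Put $\vartheta_m=p^*K_X^{(m-1)/2}$.

Let $B_m$ be the **whole** rank $m$ Hitchin base, of dimension $d=m^2(g-1)+1$. Let $\mathcal C\subset T^*X\times B_m$ be the universal spectral curve, with fibres $C_b$. Since $K_X^m$ is globally generated, the projection $q:\mathcal C\to T^*X$ is an affine bundle of rank $d-1$.

Write $\mathcal M_\ell$ for the stack of stable Higgs bundles of rank $m$ and degree $\ell$, and $M_\ell$ for its coarse space. The twisted sheaves of [FJ] are the sheaves of weight one on $\mathcal M_0$. We write a rank $m$ Higgs bundle as $p_*(A\otimes\vartheta_m)$, with $A$ a pure sheaf on $C_b$, and identify it with $A$.

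Let $(\mathbb U,\Phi)$ be the universal Higgs bundle on $X\times\mathcal M_0$. For any Higgs bundle $\mathcal E=(E,\varphi)$, put
$$\mathsf N(\mathcal E)=R\mathrm{pr}_{2*}\big[E\otimes \mathbb U\xrightarrow{\ \varphi\otimes1+1\otimes\Phi\ }E\otimes \mathbb U\otimes K_X\big],$$
with the two terms in degrees $-1,0$. Wherever the Nahm brane is defined, this is its underlying bundle [FJ, Proposition 4.3].

The Poincaré bundle is given by
$$\langle A,F\rangle=\det R\Gamma(A\otimes F)\otimes\det R\Gamma(\mathcal O_{C_b})\otimes\det R\Gamma(A)^{-1}\otimes\det R\Gamma(F)^{-1}.\tag{1}$$
This formula makes sense when $A$ is invertible. If $F\in\mathcal M_0$, scalar automorphisms of $A$ act trivially on it. Let $j$ be the inclusion in $M_{-1}\times_{B_m}\mathcal M_0$ of the locus where both sheaves are invertible, and set
$$\mathcal Q=j_*\langle A,F\rangle^{-1},\qquad \Psi(-)=R\mathrm{pr}_{2*}\big(\mathcal Q\otimes^L\mathrm{pr}_1^*(-)\big).$$
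By Lemma 6.1, any maximal Cohen–Macaulay extension of $\langle A,F\rangle^{-1}$ agrees with $\mathcal Q$. In particular, over integral spectral curves $\mathcal Q$ is the dual of Arinkin's kernel, and there $\Psi$ is an equivalence onto the twisted derived category [A2].

Finally, put
$$G_{\mathcal E}=\operatorname{coker}\big(p^*E\xrightarrow{\eta+\varphi}p^*(E\otimes K_X)\big)\otimes\vartheta_m .\tag{2}$$
This is the usual spectral sheaf of $(E,-\varphi)$, tensored with $p^*K_X\otimes\vartheta_m$.

**Theorem B.**

**(a)** *Sending $(x,b)$ to the ideal $I_x\subset\mathcal O_{C_b}$ defines a closed embedding $a:\mathcal C\to M_{-1}$. The form $a^*\sigma$ is a constant multiple of the pull-back under $q$ of the symplectic form of $T^*X$.*

**(b)** *For every Higgs bundle $\mathcal E$, the sheaf $\check{\mathcal E}=a_*q^*G_{\mathcal E}$ is Cohen–Macaulay, its support is a closed Lagrangian subvariety of $M_{-1}$, and*
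$$\Psi(\check{\mathcal E})\cong\mathsf N(\mathcal E)\quad\text{on all of }\mathcal M_0 .$$

**(c)** *Let $\Sigma\subset T^*X$ be a smooth spectral curve of degree $n$. Then $\Xi=a(q^{-1}\Sigma)$ is a smooth closed Lagrangian, and $K_\Xi^{1/2}:=q^*p^*K_X^{(n+m)/2}$ is a square root of $K_\Xi$. There is a bijection between isomorphism classes of*

- *flat unitary bundles $W$ on $\Xi$, and*
- *polystable Higgs bundles $\mathcal E$ of degree $0$ for which $G_{\mathcal E}$ is a vector bundle on $\Sigma$,*

*under which $\check{\mathcal E}\cong W\otimes K_\Xi^{1/2}$.*

Over the smooth fibres, after choosing local sections of $\mathcal C$ and up to the normalisation of the Poincaré bundle, (b) recovers the theorem of [FJ]. It removes their hypotheses on stability, rank and reducedness, and it includes all singular Hitchin fibres, even the nilpotent cone. Part (c) supplies the missing flat bundle. It also gives a converse: every flat unitary brane on $\Xi$ is mirror to a direct sum of Nahm branes.

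I make no claim about components of multiplicity zero in Theorem A, or that the connection in A(c) is unitary. Nor do I claim that $\Psi$ is an equivalence outside the integral locus.

### 1.4. Method and credits

The main new step is an explicit quantization of $\widehat V$, to all orders, built from the complex structure $J$ (§2). The principle that Fourier–Mukai transforms exchange commutative and noncommutative deformations appears in [A1, T1, KW]. The operator $\bar\partial_J$ is Verbitsky's [Ve].

Section 3 proves a version for complexes of Gabber's involutivity theorem [Ga], using a trace formula of the type found in [AL]. The passage from a quantized module to a flat connection twisted by half-forms is known [DS, BGKP, BC]. Here we must also descend that connection to $Y$.

Theorem B uses Arinkin's method of Cohen–Macaulay extension. Over smooth spectral curves, the symplectic identity in B(a) is closely related to the Lagrangian correspondences of [DDX].

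## 2. Quantizing the Fourier–Mukai complex

In §§2–3, $N$ is any hyperkähler manifold, $V$ is a hyperholomorphic bundle on $N$, and $h=(b_1,\dots,b_d):N\to B$ is any proper holomorphic map to an open subset of $\mathbb C^d$. Singular fibres are allowed.

Couple the connection on $V$ with the Levi-Civita connection. Let $e_a$ be a local frame of $T^{0,1}N$, with dual frame $e^a$. On $V$-valued $(0,*)$-forms define
$$\bar\partial=\sum e^a\wedge\nabla_{e_a},\qquad \bar\partial_J=\sum e^a\wedge\nabla_{Je_a}.$$
Both operators satisfy the Leibniz rule.

For real $t$, the parallel automorphism $1+tJ$ carries $T^{0,1}N$ to the $(0,1)$-bundle of the complex structure $I_t=(1+tJ)I(1+tJ)^{-1}$. It identifies $\bar\partial+t\bar\partial_J$ with the Dolbeault operator of $V$ for $I_t$. That operator has square zero because $V$ is hyperholomorphic. Hence
$$\bar\partial^2=\bar\partial_J^2=\bar\partial\bar\partial_J+\bar\partial_J\bar\partial=0.\tag{3}$$

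Put $\alpha_j=\bar\partial_Jb_j=db_j\circ J$. By (3) for the trivial bundle,
$$\bar\partial\alpha_j=\bar\partial_J\alpha_j=0.\tag{4}$$
Write $T^*B=B\times\mathbb C^d$, with coordinates $(b,y)$ and Poisson bracket
$$\{f,g\}=\sum_j(f_{b_j}g_{y_j}-f_{y_j}g_{b_j}).$$
By (4), the operator $\bar\partial+\sum y_j\alpha_j$ makes the trivial smooth line bundle on $N\times\mathbb C^d$ into a holomorphic line bundle $P$. Let $\pi=h\times\mathrm{id}:N\times\mathbb C^d\to T^*B$.

Let $\mathcal A^k$ be the sheaf on $N\times\mathbb C^d$ of smooth $V$-valued $(0,k)$-forms along $N$ that depend holomorphically on $y$. With the differential
$$D_0=\bar\partial+\sum y_j\alpha_j\wedge,$$
these sheaves resolve $V\otimes P$, by the Dolbeault lemma with holomorphic parameters. Each $\mathcal A^k$ is $\pi_*$-acyclic, by the Dolbeault lemma on polydiscs in $y$ with smooth parameters. Thus $\mathcal F=(\pi_*\mathcal A^\bullet,D_0)$ represents $R\pi_*(V\otimes P)$. Its cohomology is coherent by Grauert's theorem.

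For a local holomorphic function $f$ on $T^*B$, define operators on $\mathcal F[[\hbar]]$ by
$$D=D_0+\hbar\bar\partial_J,\qquad \operatorname{Op}(f)=\sum_\nu\frac{\hbar^{|\nu|}}{\nu!}\,(\partial_b^\nu f)\,\partial_y^\nu ,$$
where $\nu$ runs over multi-indices and functions act by pull-back under $\pi$.

**Proposition 2.1.** *We have $D^2=0$, $[D,\operatorname{Op}(f)]=0$, and $\operatorname{Op}(f)\operatorname{Op}(g)=\operatorname{Op}(f\ast g)$, where*
$$f\ast g=\sum_\nu\frac{\hbar^{|\nu|}}{\nu!}\,\partial_b^\nu f\;\partial_y^\nu g .$$

*Proof.* The first identity follows from (3) and (4), and the third from the Leibniz rule. For the second, let $1_j$ be the $j$-th unit multi-index. Then
$$[D,f]=\hbar\sum_jf_{b_j}\alpha_j,\qquad [D,\partial_y^\nu]=-\sum_j\nu_j\,\alpha_j\,\partial_y^{\nu-1_j}.$$
In $[D,\operatorname{Op}(f)]$, the term of the first kind indexed by $(\nu,j)$ cancels the term of the second kind indexed by $(\nu+1_j,j)$. ∎

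## 3. Involutivity

Let $(R,\mathfrak m)$ be a regular local $\mathbb C$-algebra with regular parameters $x_1,\dots,x_c$. Let $(F,\delta)$ be a bounded complex of finite free $R$-modules whose cohomology has finite length, and put $\chi(F)=\sum(-1)^k\operatorname{length}H^k(F)$.

The complex $\operatorname{End}F$ also has cohomology of finite length. The supertrace therefore induces a map to local cohomology,
$$\operatorname{Tr}:H^c(\operatorname{End}F)=H^c_{\mathfrak m}(\operatorname{End}F)\longrightarrow H^c_{\mathfrak m}(R).$$
After choosing bases, a derivation $\xi$ of $R$ can be applied to the entries of $\delta$. Since $\delta^2=0$, the result $\xi\delta$ is a cocycle of degree one in $\operatorname{End}F$. A change of basis alters it by a coboundary.

**Lemma 3.1.** *There is a nonzero $\zeta\in H^c_{\mathfrak m}(R)$ such that, for all such $F$ and all derivations $\xi_1,\dots,\xi_c$,*
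$$\operatorname{Tr}(\xi_1\delta\cdots\xi_c\delta)=\chi(F)\det(\xi_ix_j)\,\zeta .$$

*Proof.* For a short exact sequence of such complexes, choose bases in which the middle differential is block triangular. The matrices $\xi_i\delta$ are then block triangular too. The block triangular endomorphisms form a complex with cohomology of finite length, and on it the supertrace is the sum of the supertraces of the diagonal blocks. So the left side is additive in short exact sequences. It vanishes on contractible complexes.

Both sides therefore factor through the Grothendieck group of perfect complexes with cohomology of finite length. Since $R$ is regular, this group is generated by the Koszul resolution of $R/\mathfrak m$.

For that resolution, $\delta=\sum x_j\kappa_j$, where the $\kappa_j$ are anticommuting contractions. Hence
$$\xi_1\delta\cdots\xi_c\delta=\det(\xi_ix_j)\,\kappa_1\cdots\kappa_c .$$
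Put $\zeta=\operatorname{Tr}(\kappa_1\cdots\kappa_c)$. The element $\kappa_1\cdots\kappa_c$ lies in the subcomplex $\operatorname{Hom}(F,F^0)=F^\vee$ and generates $H^c(F^\vee)=\operatorname{Ext}^c(R/\mathfrak m,R)$. On this subcomplex, $\operatorname{Tr}$ is the canonical map $\operatorname{Ext}^c(R/\mathfrak m,R)\to H^c_{\mathfrak m}(R)$, which is the inclusion of the socle. So $\zeta\neq0$. ∎

**Theorem 3.2.** *Every component $Z\subset T^*B$ of the support of $R\pi_*(V\otimes P)$ with nonzero multiplicity is coisotropic.*

*Proof.* Let $z$ be a general point of $Z$. Choose coordinates $x_1,\dots,x_{2d}$ at $z$ in which $Z$ has ideal $\mathfrak p=(x_1,\dots,x_c)$. We may assume $c\geq2$, and by symmetry it suffices to show $\{x_1,x_2\}\in\mathfrak p$.

Choose a quasi-isomorphism $\psi:F\to\mathcal F_z$ from a bounded complex of finite free $\mathcal O_z$-modules. Write a homogeneous basis of $F$ as a column $\mathbf e$, and the differential as $\mathbf e\mapsto\delta\mathbf e$. With this convention matrices multiply in the order opposite to composition, which affects only an overall sign below.

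The column $v=\psi(\mathbf e)$ satisfies $D_0v=\delta v$. So there is a column $w$ with
$$(D-\operatorname{Op}(\delta))v=\hbar w\pmod{\hbar^2}.$$
Apply $D+\operatorname{Op}(\delta)$. By Proposition 2.1 the left side becomes $-\operatorname{Op}(\delta\ast\delta)v$. Since $\delta^2=0$, comparing coefficients of $\hbar$ gives
$$-\Theta v=D_0w+\delta w,\qquad\text{where }\ \Theta=\sum_j(\partial_{b_j}\delta)(\partial_{y_j}\delta).$$
Thus $\psi\circ\Theta$ is null-homotopic. The map $\operatorname{Hom}(F,F)\to\operatorname{Hom}(F,\mathcal F_z)$ is a quasi-isomorphism, so $\Theta$ is null-homotopic as well.

Now localise at $\mathfrak p$. By Lemma 3.1,
$$0=\operatorname{Tr}\big(\Theta\,(\partial_{x_3}\delta)\cdots(\partial_{x_c}\delta)\big)=\pm\chi(F_{\mathfrak p})\,\{x_1,x_2\}\,\zeta .$$
The integer $\chi(F_{\mathfrak p})$ is the multiplicity of $Z$, so it is nonzero. Therefore $\{x_1,x_2\}$ is not a unit at $\mathfrak p$. ∎

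## 4. Proof of Theorem A(a) and (b)

Return to $h:M\to B$. The line bundle $P$ on $M\times_BT^*B$ does not depend on the coordinates on $B$. Since $TN$ is $J$-invariant, $P$ restricts to the bundle constructed in §2 for $h|_N$.

**The dual fibration.** Define Hamiltonian vector fields $v_j$ by $v_j\lrcorner\,\sigma=db_j$. They form a basis of the invariant holomorphic vector fields on each torus $M_b$. The quaternion relations give
$$\alpha_j=(v_j\lrcorner\,\sigma)\circ J=-2i\,v_j\lrcorner\,\omega_I .\tag{5}$$
Averaging over translations of $M_b$ preserves Dolbeault classes and replaces $\omega_I|_{M_b}$ by a constant Kähler form. So the $\alpha_j$ give a basis of $H^1(M_b,\mathcal O)$, and $db_j\mapsto[\alpha_j]$ is an isomorphism
$$T^*B\cong R^1h_*\mathcal O_M.\tag{6}$$
Consequently the map $\varepsilon:T^*B\to Y$ classifying $P$ is the quotient by a bundle of lattices $\Lambda$.

The bundles $(1\times\varepsilon)^*\mathcal P$ and $P$ differ by a line bundle pulled back from $T^*B$. Hence, locally on $T^*B$,
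$$\varepsilon^*\widehat V\cong R\pi_*(V\otimes P).\tag{7}$$

For $V=\mathcal O_M$, the transform is a shifted line bundle on the zero section of $Y$ [Mu]. Theorem 3.2 then shows that $\Lambda$ is Lagrangian. Its local sections are therefore closed one-forms, and $\sum db_j\wedge dy_j$ descends to a symplectic form $\sigma_Y$ on $Y$.

This is the usual form on the dual system. Indeed, suppose that $s$ is Lagrangian and that $[\omega_I|_{M_b}]$ is proportional to a polarization. Hamiltonian flow from $s$ identifies $M$ symplectically, up to sign, with a quotient of $T^*B$. By (5), the polarization isogeny $M\to Y$ lifts to multiplication by a constant on $T^*B$. It therefore pulls $\sigma_Y$ back to a constant multiple of $\sigma$. For the $GL_m$ Hitchin system, this isogeny is the autoduality of the Jacobians used in [FJ].

**Part (a)** follows from (7) and Theorem 3.2.

**Part (b).** When $N=M$, cohomology and base change represent $\widehat V$ locally by a complex of finite free modules in degrees $0,\dots,d$. We use the acyclicity lemma [PS, Lemme 1.8]: over a regular local ring, such a complex has cohomology only in degree $d$ if its support has codimension at least $d$.

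Localise at a component of codimension $c\ge d$. The complex becomes a free resolution, of length at most $d$, of a nonzero module of finite length. The Auslander–Buchsbaum formula gives $c=d$. The multiplicity is nonzero, so the component is Lagrangian by (a).

Now suppose $V|_{M_b}$ is an iterated extension of line bundles in $\operatorname{Pic}^0$. Its transform is then a sheaf of length $\operatorname{rk}V$ in degree $d$. By base change and properness, $\operatorname{supp}\widehat V$ is finite over the complement of an analytic subset of $B$ not containing $b$.

Over that complement, the acyclicity lemma shows that $\widehat V[d]$ is a sheaf of projective dimension and codimension $d$. It is therefore Cohen–Macaulay, and so flat over the smooth base. Its degree can be computed at $b$ and equals $\operatorname{rk}V$. ∎

## 5. Proof of Theorem A(c)

The submanifold $Z$ is Lagrangian by (a). Under (S), the differential of $\iota$ anticommutes with $J$. Hence, on functions,
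$$\iota^*\bar\partial_J=-\bar\partial_J\iota^*.\tag{8}$$
It follows that $\iota^*\alpha_j=-\alpha_j$, and so $s^*\alpha_j=0$. Thus $P$ is canonically trivial along $s$, and (7) is a canonical global isomorphism. By (6), $\iota$ acts as $-1$ on $R^1h_*\mathcal O_M$.

### 5.1. The connection on the cover

Put
$$\rho(f)=\operatorname{Op}\Big(\exp\big(\tfrac\hbar2\textstyle\sum_j\partial_{b_j}\partial_{y_j}\big)f\Big).$$
This is the standard change to Weyl ordering, so $\rho(f)\rho(g)=\rho(f\star g)$ for the Moyal product $\star$. We need only
$$f\star g=fg+\tfrac\hbar2\{f,g\}+O(\hbar^2),\qquad f\star g-g\star f=\hbar\{f,g\}+O(\hbar^3).\tag{9}$$

On $\varepsilon^{-1}U$, the complex $\mathcal F$ has a single cohomology sheaf $\varepsilon^*W$, say in degree $k$. The sheaves $W_l=\mathcal H^k(\mathcal F[\hbar]/\hbar^l,D)$ therefore fit into exact sequences
$$0\to W_{l-j}\xrightarrow{\hbar^j}W_l\to W_j\to0,\qquad W_1=\varepsilon^*W.$$
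By Proposition 2.1, $\rho$ acts on them.

Let $\mathcal I$ be the ideal of $\widetilde Z=\varepsilon^{-1}Z$. Given $f\in\mathcal I$ and $w\in W_1$, choose a local lift $\tilde w\in W_2$ and define $L_fw\in W_1$ by
$$\rho(f)\tilde w=\hbar L_fw.$$
This does not depend on the lift, because $f$ kills $W_1$. For $f,f'\in\mathcal I$ and any holomorphic $g$, (9) gives
$$L_f(gw)=gL_fw+\{f,g\}w,\qquad L_{gf}=gL_f+\tfrac12\{f,g\},\qquad [L_f,L_{f'}]=L_{\{f,f'\}}.\tag{10}$$
The first two identities are computed in $W_2$, and the third in $W_3$.

The map $f\mapsto H_f=\{f,\cdot\}$ identifies $\mathcal I/\mathcal I^2$ with $T\widetilde Z$, and $[H_f,H_{f'}]=H_{\{f,f'\}}$. On $K_{\widetilde Z}^{-1/2}$, the Lie derivative satisfies $\operatorname{Lie}_{gH}=g\operatorname{Lie}_H-\frac12H(g)$. By the second identity in (10), the operator
$$\nabla_{H_f}=L_f\otimes1+1\otimes\operatorname{Lie}_{H_f}$$
is therefore $\mathcal O$-linear in $f$. By the first identity it defines a connection on $\varepsilon^*W\otimes K_{\widetilde Z}^{-1/2}$, and by the third this connection is flat. Note that $\nabla$ depends only on the module $W_2$.

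### 5.2. Descent

Let $\lambda=\sum\lambda_jdb_j$ be a local section of $\Lambda$. It is closed, so $\lambda_{jk}=\partial_{b_j}\lambda_k$ is symmetric. Put $\alpha_\lambda=\sum\lambda_j\alpha_j$. This form is $\bar\partial_J$ of a local primitive of $\lambda$, so it is $\bar\partial_J$-closed.

The line bundle with operator $\bar\partial-\alpha_\lambda$ is trivial on the fibres of $h$ and is trivialised along $s$. Hence there is a unique nowhere vanishing smooth function $u$ with
$$\bar\partial u=u\,\alpha_\lambda,\qquad u\circ s=1.$$
Let $\tau$ be pull-back by the translation $y\mapsto y+\lambda(b)$, and write $f^\lambda=\tau f$. The descent datum of $\varepsilon^*\widehat V$ is induced by $u\tau$. We will lift it modulo $\hbar^2$.

Uniqueness gives $\iota^*u=u^{-1}$. Put $\beta=\bar\partial_J\log u$. By (3) and (8),
$$\bar\partial\beta=-\bar\partial_J\alpha_\lambda=0,\qquad \iota^*\beta=\beta.$$
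Since $\iota$ acts as $-1$ on $R^1h_*\mathcal O_M$, the class of $\beta$ vanishes. After shrinking the base we can write $\beta=-\bar\partial v$ for a smooth function $v$.

Put $Q=\frac12\sum\lambda_{jk}\partial_{y_j}\partial_{y_k}$, and work modulo $\hbar^2$. Then $\rho(f)=f+\hbar\sum_j(f_{b_j}\partial_{y_j}+\frac12f_{b_jy_j})$, and the chain rule gives
$$\tau D\tau^{-1}=D+\alpha_\lambda-\hbar\sum\lambda_{jk}\alpha_j\partial_{y_k}=D+\alpha_\lambda-\hbar[Q,D_0],$$
$$\tau\rho(f)\tau^{-1}=\rho(f^\lambda)-\hbar\sum\lambda_{jk}\big(f^\lambda_{y_k}\partial_{y_j}+\tfrac12f^\lambda_{y_jy_k}\big)=\rho(f^\lambda)-\hbar[Q,f^\lambda].$$
Conjugation by $1+\hbar Q$ removes the two commutator terms.

The function $\tilde u=u(1+\hbar v)$ is independent of $y$, so it commutes with $\rho(f^\lambda)$. It also satisfies
$$\tilde u^{-1}D\tilde u=D+\alpha_\lambda+\hbar(\beta+\bar\partial v)=D+\alpha_\lambda .$$
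Therefore $T=\tilde u(1+\hbar Q)\tau$ satisfies
$$TD=DT,\qquad T\rho(f)=\rho(f^\lambda)T\pmod{\hbar^2},$$
and $T$ reduces to $u\tau$ modulo $\hbar$. It follows that the descent datum intertwines $L_f$ with $L_{f^\lambda}$. Translation by $\lambda$ is symplectic, so the descent datum preserves $\nabla$. Thus $\nabla$ descends to $Z$.

### 5.3. The last assertion of (c)

Suppose $N=M$ and $V$ splits as stated on the general fibre. By (b), we may pass to a dense open subset of $B$ over which $\widehat V[d]$ is finite and flat, its reduced support $Z$ is étale, and its fibres are direct sums of skyscrapers of length one.

A function vanishing on $Z$ then acts as zero on every fibre of a locally free $\mathcal O_B$-module, so it acts as zero. Hence $\widehat V[d]$ is an $\mathcal O_Z$-module. It is locally free because $Z\to B$ is étale. ∎

## 6. Proof of Theorem B

All fibre products in this section are over $B_m$. The stacks $\mathcal M_\ell$ are smooth, and they are flat over $B_m$ [Gi].

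### 6.1. Part (a)

**Stability.** The bundle $F_0=p_*(\vartheta_m|_{C_b})$ has degree zero. A quotient Higgs bundle of rank $l$ comes from a pure quotient $\mathcal O_{C'}$ of $\mathcal O_{C_b}$, where $C'$ is a spectral curve of degree $l$. Such a quotient has degree $l(m-l)(g-1)$.

Hence every Higgs subsheaf of $F_0$ of rank $0<k<m$ has slope at most $-(m-k)(g-1)$, which is less than $-1/m$. The Higgs subsheaf defined by $I_x$ has slope $-1/m$, so it is stable. The ideals $I_x$ form a flat family, so $a$ is a morphism.

**Embedding.** The map $a$ is proper because $\mathcal C$ is proper over $B_m$. For $C=C_b$, the dualizing sheaf $\omega_C=p^*K_X^m$ is globally generated and $h^0(\mathcal O_C)=1$. Therefore
$$\operatorname{Hom}(I_x,\mathcal O_C)=H^1(I_x\otimes\omega_C)^*=H^1(\omega_C)^*=\mathbb C .$$

Let $x,x'$ be points of $\mathcal C$ over an Artin local $\mathbb C$-algebra $R$ with the same image under $a$. They lie on the same curve $C_R$, and $I_x\cong I_{x'}$. Filtering $\mathcal O_{C_R}$ by copies of $\mathcal O_C$ shows that $\operatorname{Hom}(I_x,\mathcal O_{C_R})$ has length at most that of $R$. It therefore equals the free submodule generated by the inclusion. This gives $I_{x'}\subset I_x$, and by symmetry $x=x'$. So $a$ is a closed embedding.

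**The symplectic form.** Up to a constant, $\sigma=d\theta$, where $\theta$ pairs the Higgs field with the deformation class of the underlying bundle [FJ, §2.1].

Choose a coordinate $z$ on $X$, and write $\eta=w\,dz$ and $x=(z_0,w_0)$. The vector bundle $F_0$ is independent of $b$, with local frame $1,w,\dots,w^{m-1}$. The subsheaf defined by $I_x$ has local frame
$$z-z_0,\quad w-w_0,\quad\dots,\quad(w-w_0)^{m-1}.$$
Its clutching matrix is thus $\gamma=T(w_0)\operatorname{diag}(z-z_0,1,\dots,1)$, with $T$ invertible and independent of $z$ and $b$. Differentiating in the parameters gives
$$d\gamma\,\gamma^{-1}=dT\,T^{-1}-\frac{dz_0}{z-z_0}\,\Pi,$$
where $\Pi$ is the projector $f(w)\mapsto f(w_0)\cdot1$.

At $z_0$, evaluation at $x$ is a left eigenvector of the Higgs field $\Phi$, with eigenvalue $w_0\,dz$. The residue formula for Serre duality therefore gives, up to a constant,
$$a^*\theta=\operatorname{Res}_{z=z_0}\operatorname{tr}(\Phi\,d\gamma\,\gamma^{-1})=-w_0\,dz_0 .$$
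Taking exterior derivatives proves (a). ∎

### 6.2. The kernel along the embedding

**Lemma 6.1.** *The non-invertible sheaves have codimension at least two in $\mathcal M_\ell$. The singular points of the curves $C_b$ have codimension at least two in $\mathcal C$.*

*Proof.* A non-reduced spectral polynomial has the form $P_1^2P_2$, with $k=\deg P_1\ge1$ and $2k\le m$. Such polynomials have codimension at least
$$(g-1)\big(m^2-k^2-(m-2k)^2\big)-1=(g-1)k(4m-5k)-1\ge2$$
in $B_m$. By flatness we may discard them.

Both loci lie over the discriminant. A reduced planar curve has finitely many singular points, and line bundles are dense among its torsion-free sheaves of rank one [MRV]. So both loci have positive codimension in each remaining fibre. ∎

Let $\mathcal Pic$ be the stack of degree zero line bundles on the curves $C_b$. It is smooth over $B_m$. Let $\mathcal R\subset\mathcal C\times\mathcal Pic$ be the open substack on which $I_x\otimes L$ is stable.

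**Lemma 6.2.** *The map $\mu:\mathcal R\to\mathcal M_{-1}$ given by $(x,L)\mapsto I_x\otimes L$ is smooth.*

*Proof.* Let $R'\to R$ be a surjection of Artin local $\mathbb C$-algebras. Let $(b,x,L)$ be an $R$-point of $\mathcal R$, and let $A'$ be a flat lift of $A=I_x\otimes L$ to $R'$. The spectral curve $C_{b'}$ of $A'$ is its Fitting support. We must lift $(x,L)$ compatibly.

Choose a small affine neighbourhood $O$ of $x$ in $T^*X$ on which $L$ is trivial and
$$x=\{t_1=t_2=0\},\qquad C_b=\{t_1f_1+t_2f_2=0\}.$$
On $O$, the sheaf $A$ has a two-term free resolution, with generators $t_1,t_2$ and relations $(t_2,-t_1)$ and $(f_1,f_2)$. By flatness this lifts to a resolution of $A'$, whose relations we write as $(t_2',-t_1')$ and $(f_1',f_2')$.

Then $C_{b'}$ has equation $t_1'f_1'+t_2'f_2'=0$ on $O$. It contains the $R'$-point $x'=\{t_1'=t_2'=0\}$, and the resolution identifies $A'|_O$ with $I_{x'}$.

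Away from $x$, the sheaf $A'$ is locally cyclic, so it is a line bundle on its Fitting support. Glue this line bundle to the trivial bundle on $O\cap C_{b'}$, using the identification above. The result is a lift $L'$ of $L$, with an isomorphism $A'\cong I_{x'}\otimes L'$ lifting the given one. ∎

Let $\mathcal U$ be the universal sheaf on $\mathcal C\times\mathcal M_0$, so that $p_*(\mathcal U\otimes\vartheta_m)=\mathbb U$.

**Lemma 6.3.** *The sheaf $\mathcal Q$ is coherent and maximal Cohen–Macaulay near $a(\mathcal C)\times\mathcal M_0$, and its derived pull-back under $a\times1$ is $\mathcal U$.*

*Proof.* The sheaf $\mathcal U$ is flat over the smooth stack $\mathcal M_0$, with pure one-dimensional fibres. So it is maximal Cohen–Macaulay. The projection $r:\mathcal R\times\mathcal M_0\to\mathcal C\times\mathcal M_0$ is smooth, and hence
$$\mathcal Q'=r^*\mathcal U\otimes\langle L,F\rangle^{-1}$$
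is maximal Cohen–Macaulay too.

Consider the open set on which $x$ is a smooth point of $C_b$ and $F$ is invertible. It is the preimage under $\mu\times1$ of the domain of $j$. On it, (1) gives
$$\langle L(-x),F\rangle^{-1}=F|_x\otimes\langle L,F\rangle^{-1}=\mathcal Q'.$$
Its complement has codimension at least two, by Lemma 6.1 and flatness. Thus $\mathcal Q'$ is the direct image of its restriction to this open set.

By Lemma 6.2 and flat base change for $j_*$, we get $(\mu\times1)^*\mathcal Q\cong\mathcal Q'$. This proves the first assertion.

Finally, $a$ is the composite of $\mu$ with the section $L=\mathcal O$. Both $\mu$ and $r$ are flat, and $\langle\mathcal O,F\rangle$ is trivial. Derived restriction to this section therefore gives $\mathcal U$. ∎

### 6.3. Part (b)

The map in (2) is injective, since its determinant is a monic polynomial in $\eta$. So $G_{\mathcal E}$ is Cohen–Macaulay of dimension one. Since $q$ is an affine bundle, $\check{\mathcal E}$ is Cohen–Macaulay of dimension $d$. By (a), its support is closed and isotropic, hence Lagrangian.

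Flat base change, the projection formula and Lemma 6.3 give
$$\Psi(\check{\mathcal E})\cong R\mathrm{pr}_{2*}\big(\mathcal U\otimes^Lq^*G_{\mathcal E}\big).$$
Replace $G_{\mathcal E}$ by its resolution (2), and push forward first along the finite map to the product of $X$ and $\mathcal M_0$. The sheaf $\mathcal U\otimes\vartheta_m$ becomes $\mathbb U$, and multiplication by $\eta$ becomes $\Phi$. The resulting complex is exactly the one defining $\mathsf N(\mathcal E)$. ∎

### 6.4. Part (c)

The variety $\Xi\cong q^{-1}\Sigma$ is an affine bundle over $\Sigma$. So it is smooth, it is Lagrangian by (a), and $\pi_1(\Xi)=\pi_1(\Sigma)$. It is cut out in the product of $\Sigma$ and $B_m$ by a section of $p^*K_X^m$. Since $K_\Sigma=p^*K_X^n$, adjunction gives $K_\Xi=q^*p^*K_X^{n+m}$.

By the Narasimhan–Seshadri theorem [NS], flat unitary bundles $W$ on $\Xi$ correspond bijectively to polystable bundles $W_0$ of degree zero on $\Sigma$, through $W=q^*W_0$.

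On the other hand, the Higgs bundles for which $G_{\mathcal E}$ is a vector bundle on $\Sigma$ correspond bijectively to vector bundles $W_0$ on $\Sigma$, through
$$(E,-\varphi)=p_*(W_0\otimes\vartheta_n).$$
Under this correspondence, Higgs subsheaves correspond to subsheaves of $W_0$. Ranks are multiplied by $n$, and Riemann–Roch shows that degrees are preserved. So $\mathcal E$ is polystable of degree zero exactly when $W_0$ is.

Finally,
$$G_{\mathcal E}=W_0\otimes\vartheta_n\otimes p^*K_X\otimes\vartheta_m=W_0\otimes p^*K_X^{(n+m)/2},$$
and therefore $\check{\mathcal E}\cong W\otimes K_\Xi^{1/2}$. ∎
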